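# Stability of the inverse conductivity problem with an imperfectly known boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolehmainen, Lassas and Ola proved that exact impedance tomography data, transferred to an incorrect model of a planar domain, determine a unique conductivity of minimal anisotropy. We prove that this determination is stable. A conductivity that nearly fits the data and is nearly minimally anisotropic is close to the minimizer, at a rate that under fractional Sobolev bounds is logarithmic in the misfit and of Hölder type in the excess anisotropy. The result covers $L^\infty$ conductivities, $C^1$ boundaries and finitely many noisy measurements, and no regularity of the anisotropy is assumed. The proof combines a stability estimate for the anisotropic Calderón problem with a decay estimate for the quadratic differential of a Teichmüller map.

## 1. Introduction

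Electrical impedance tomography (EIT) seeks the conductivity of a body from voltages and currents on its surface. In this paper a *domain* is a bounded, simply connected Lipschitz domain in $\mathbb R^2=\mathbb C$. A *conductivity* in a domain $\Omega$ is a measurable symmetric matrix function $\sigma$ with $L^{-1}I\le\sigma\le LI$ for some $L$. It is *isotropic* if it is scalar. The measurements are described by the Dirichlet–Neumann form
$$\Lambda_\sigma[h,h]=\min\Big\{\int_\Omega\sigma\nabla u\cdot\nabla u:\ u\in H^1(\Omega),\ u|_{\partial\Omega}=h\Big\}.$$
For a quasiconformal map $F$, the push forward
$$F_*\sigma=\frac{F'\sigma (F')^t}{\det F'}\circ F^{-1}$$
has the same form as $\sigma$ once the boundaries are identified by $F$.

The problem goes back to Calderón [9]. In the plane, isotropic uniqueness is due to Nachman [20] and, for $L^\infty$ conductivities, to Astala and Päivärinta [4]. Anisotropic conductivities are determined up to a push forward, see Sylvester [24] and Astala, Lassas and Päivärinta [3]. For rough isotropic conductivities in a *known* domain, stability was proved by Barceló, Faraco and Ruiz [6] and by Clop, Faraco and Ruiz [10]. Faraco and Prats [11] extended it to an arbitrary integral modulus of continuity.

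In applications the true domain $\Omega$ is seldom known. Following Kolehmainen, Lassas and Ola [16], let $\gamma$ be an isotropic conductivity in $\Omega$, let $\Omega_m$ be a model domain, and let $f_m:\partial\Omega\to\partial\Omega_m$ be the unknown boundary correspondence. We assume that $f_m$ is a homeomorphism with a quasiconformal extension $\Omega\to\Omega_m$, as every orientation preserving bi-Lipschitz map is. The data are $\Omega_m$ and
$$\Lambda_m[h,h]=\Lambda_\gamma[h\circ f_m,h\circ f_m].$$
A conductivity $\sigma$ is determined by the functions
$$\eta_\sigma=(\det\sigma)^{1/2},\qquad \mu_\sigma=\frac{\sigma_{22}-\sigma_{11}-2i\sigma_{12}}{\sigma_{11}+\sigma_{22}+2\eta_\sigma},$$
and its maximal anisotropy in the sense of [16] is $K(\sigma)=\|\mu_\sigma\|_\infty$.

The main theorem of [16] concerns Hölder continuous $\gamma$ and $C^{1,\alpha}$ domains and boundary maps. It says that $K$ has a unique minimizer $\hat\gamma$ among the conductivities with data $\Lambda_m$, and that $|\mu_{\hat\gamma}|$ is constant. Later work added unknown contact impedances [17] and the recovery of a conformal image of $(\Omega,\gamma)$ [18]. Agnelli, Kolehmainen, Lassas, Ola and Siltanen [1] combine these results and record that $\gamma\in L^\infty$ suffices. All of these are uniqueness theorems for exact data.

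The estimates of [6, 10, 11] do not apply here, since the conformal structure is unknown. Belishev and Korikov [7] prove stability of the conformal structure, but for smooth surfaces, which corresponds to $\det\sigma=1$. Our aim is an estimate in which both $\eta_\sigma$ and $\mu_\sigma$ are unknown and rough. We need two definitions.

**Definition 1.1.** Let $\omega$ be a continuous, increasing, concave function on $[0,\infty)$ with $\omega(0)=0$ and $\omega(t)\ge t$ for $t\le1$. A function $b$ on $\mathbb C$ *has modulus* $\omega$ if $\|b(\cdot+y)-b\|_{L^1}\le\omega(|y|)$ for all $y$. We write $\sigma\in\mathcal A(L,\omega)$ if $L^{-1}I\le\sigma\le LI$ and $\eta_\sigma$, extended by $1$, has modulus $\omega$. We put
$$\omega_a(t)=\omega(t^a)^a,\qquad \ell(\varepsilon)=\frac1{\log(e+1/\varepsilon)},\qquad \ell(0)=0.$$

Every conductivity lies in some class $\mathcal A(L,\omega)$. A Hölder, $BV$ or fractional Sobolev bound for $\eta_\sigma$ gives $\omega(t)=Mt^s$. No regularity is imposed on $\mu_\sigma$. We measure errors in the data by
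$$\|\Lambda\|_w=\sup\{|\Lambda[h,h]|:\ h\text{ is 1-Lipschitz on }\partial\Omega_m\},$$
which is weaker than the operator norm $H^{1/2}\to H^{-1/2}$.

**Definition 1.2.** Let $k=\inf\|\mu_F\|_{L^\infty(\Omega)}$ and $k_\partial=\inf\|\mu_F\|_{L^\infty(\Omega\setminus X)}$. Here $F$ runs over the quasiconformal extensions of $f_m$, $\mu_F=\bar\partial F/\partial F$, and $X$ runs over the compact subsets of $\Omega$. We say that $f_m$ satisfies the *frame condition* if $k_\partial<k$ or $k=0$.

This is Strebel's condition [22]. It holds whenever the domains are $C^1$ and $f_m$ is a $C^1$ diffeomorphism (see Section 3), and hence in the setting of [16]. For Lipschitz domains it holds for a set of boundary maps that is open and dense in the Teichmüller metric, by a theorem of Lakic (see [12]).

Our main result is the following.

**Theorem 1.3.** *Let $f_m$ satisfy the frame condition. There are a quasiconformal extension $F$ of $f_m$ and a holomorphic function $\phi$ in $\Omega_m$, both depending only on $f_m$, with $\int|\phi|=1$ and $\phi\in L^q(\Omega_m)$ for some $q>1$, such that the following holds for every isotropic conductivity $\gamma$ in $\Omega$ and $\hat\gamma=F_*\gamma$.*

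1. *We have $\Lambda_{\hat\gamma}=\Lambda_m$, $\mu_{\hat\gamma}=k\bar\phi/|\phi|$ and $\eta_{\hat\gamma}=\gamma\circ F^{-1}$. Every other conductivity $\sigma$ with $\Lambda_\sigma=\Lambda_m$ has $K(\sigma)>k$.*

2. *Let $\gamma\in\mathcal A(L,\omega)$, $\varepsilon\ge0$ and $0\le\delta\le1$. If a conductivity $\sigma\in\mathcal A(L,\omega)$ in $\Omega_m$ satisfies*
$$\|\Lambda_\sigma-\Lambda_m\|_w\le\varepsilon,\qquad K(\sigma)\le K(\hat\gamma)+\delta,$$
*then*
$$\int_{\Omega_m}|\sigma-\hat\gamma|\,|\phi|\,dx\le C\Delta,\qquad \Delta=\omega_a\big(\delta+\omega_a(\ell(\varepsilon))\big).\tag{1}$$
*The constants $C,a>0$ depend only on $f_m$, $L$ and $\omega$.*

3. *Under the same assumptions, $\|\sigma-\hat\gamma\|_{L^1(X)}\le C_X\Delta^{a_X}$ for each compact $X\subset\Omega_m$, with some $a_X>0$. Moreover, $\|\sigma-\hat\gamma\|_{L^1(\Omega_m)}\le C\ell(\Delta)^a$.*

For $\omega(t)=Mt^s$, and in particular under the hypotheses of [16], estimate (1) reads
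$$\int_{\Omega_m}|\sigma-\hat\gamma|\,|\phi|\,dx\le C\Big(\delta+\frac1{|\log\varepsilon|}\Big)^{a},\qquad 0<\varepsilon<1.$$
Part 1 is the case $\varepsilon=\delta=0$, and it could also be deduced from [3] and [22]. The new assertions are parts 2 and 3 and the higher integrability of $\phi$. They show that $(\det\sigma)^{1/2}$ approximates the deformed image $\gamma\circ F^{-1}$ even when the data are noisy and the minimization is inexact.

The first ingredient of the proof is a stable version of the theorem of [3]. Extend $\sigma$ by $I$ outside $\Omega_m$. Let $G_\sigma$ be the *principal solution* of $\bar\partial G=\mu_\sigma\partial G$, that is, the quasiconformal solution with $G(z)=z+O(1/z)$. Then $(G_\sigma)_*\sigma$ is the isotropic conductivity $\beta_\sigma=\eta_\sigma\circ G_\sigma^{-1}$, see [3].

**Theorem 1.4.** *Let $\sigma_1,\sigma_2\in\mathcal A(L,\omega)$ be conductivities in $\Omega_m$ with $\|\Lambda_{\sigma_1}-\Lambda_{\sigma_2}\|_w\le\varepsilon$. Then*
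$$\sup_{\mathbb C\setminus\Omega_m}|G_{\sigma_1}-G_{\sigma_2}|\le C\omega_a(\ell(\varepsilon)),\qquad \|\beta_{\sigma_1}-\beta_{\sigma_2}\|_{L^1(\mathbb C)}\le C\omega_a\big(\omega_a(\ell(\varepsilon))\big),$$
*where $C,a>0$ depend only on $\Omega_m$, $L$ and $\omega$.*

This has the same form as the isotropic estimate of [11]. If $\sigma_1=F_*\gamma$, then $G_{\sigma_1}\circ F$ is conformal. Hence the conformal image found in [18] is stably determined, with or without the frame condition.

The second ingredient is the stability of Teichmüller maps under uniformly small changes of the boundary values. Such changes need not be small in the Teichmüller metric. We control their effect by the mass of $|\phi|$ in a thin boundary layer, and we show that the frame condition makes this mass decay like a power of the thickness.

**Remark 1.** In the preprint version of [16], part 1 of the main theorem is worded as uniqueness among all conductivities with constant $|\mu_\sigma|$. It has to be read as a statement about the minimizer, as in [1]. Indeed, in the unit disc the push forward of $1$ by $z\mapsto z|z|$ has $|\mu|\equiv1/3$ and the same data as $1$.

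Section 2 contains the proof of Theorem 1.4, and Section 3 that of Theorem 1.3. Section 4 treats finitely many noisy measurements. Section 5 shows that one corner can destroy even uniqueness.

## 2. Quasiconformal maps and stability of the inverse problem with anisotropic conductivity

The constants $C\ge1$ and $c,a\in(0,1]$ depend only on the a priori data and may change from line to line. Note that $\omega_a$ is concave and that $\omega_a(t)\ge t^a$ for $t\le1$. On bounded intervals, $\omega_a\le C\omega_{a'}$ when $a'\le a$.

We use the following standard facts [2]. Let $\mathcal C$ and $S=\partial\mathcal C$ be the Cauchy and Beurling transforms, and let $|\mu|\le\kappa<1$.

- There is $p>2$ such that $(I-\mu S)^{-1}$ is bounded on $L^2$ and $L^p$, with bounds depending only on $\kappa$.
- For $h$ supported in a fixed disc, $\|\mathcal Ch\|_\infty\le C\|h\|_p$. If $\mu$ is supported there, the principal solution is $G=z+\mathcal C(I-\mu S)^{-1}\mu$, so $|G-z|\le C$.
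- Solutions of $|\bar\partial g|\le\kappa|\partial g|$ satisfy interior $W^{1,p}$ and Hölder estimates in terms of $\sup|g|$.
- Quasiconformal maps between domains extend quasiconformally to $\mathbb C$.

Call a quasiconformal map $G$ of $\mathbb C$ *controlled* if its dilatation, $|G(0)|$ and $|G(1)-G(0)|^{\pm1}$ are at most $C$. The principal solutions above are controlled, and so are inverses and compositions of controlled maps. On fixed discs, controlled maps are uniformly bounded in $W^{1,p}$ for some $p>2$. They also satisfy
$$|z-z'|\le|z-z''|\quad\Longrightarrow\quad|G(z)-G(z')|\le C|G(z)-G(z'')|.\tag{2}$$

**Lemma 2.1.** *Let $b$ and $w\ge0$ be supported in a fixed disc, with $|b|\le C$ and $\|w\|_q\le C$, $q>1$. Let $G,\tilde G$ be controlled. Then*
$$\int|b\circ G|\,w\le C\|b\|_1^a.\tag{3}$$
*If $b$ has modulus $C\omega_a$, then, with other constants, so has $b\circ G$, and*
$$\int|b\circ G-b\circ\tilde G|\,w\le C\omega_a\Big(\int|G-\tilde G|\,w\Big).\tag{4}$$

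**Proof.** By Hölder's inequality the left side of (3) is at most $C\|b\circ G\|_1^a=C(\int|b|J_{G^{-1}})^a$. The Jacobian is locally bounded in $L^{p/2}$, so a second application gives (3).

Let $b_r$ be the mollification of $b$ at scale $r$, and let $t=\int|G-\tilde G|w$. Then $\|b-b_r\|_1\le C\omega_a(r)$ and $|\nabla b_r|\le C/r$. By (3), the left side of (4) is at most $C\omega_a(r)+Ct/r$, and we take $r=\sqrt t$. The modulus of $b\circ G$ follows from (4) with $\tilde G=G(\cdot+y)$ and $w$ the indicator function of a large disc. $\square$

### 2.1. Exponentially growing solutions

Fix a disc $B$ centred at $0$ that contains $\overline\Omega_m$ and all the sets $G_\sigma(\overline\Omega_m)$, $\sigma\in\mathcal A(L,\omega)$. Let $\beta=\beta_\sigma$ and $\nu=(1-\beta)/(1+\beta)$. By Lemma 2.1 both have modulus $C\omega_a$. Let $*$ denote rotation by $\pi/2$. A function $g=u+iv$ satisfies $\nabla v=*\sigma\nabla u$ if and only if $E=g\circ G_\sigma^{-1}$ satisfies $\bar\partial E=\nu\overline{\partial E}$.

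We quote the following results of Astala and Päivärinta [4].

**(a)** For every $\xi\in\mathbb C$ there are unique $W^{1,p}_{loc}$ solutions of $\bar\partial E_\pm=\pm\nu\overline{\partial E_\pm}$ with
$$E_\pm(z,\xi)=e^{i\xi z}\big(1+c_\pm(\xi)/z+O(z^{-2})\big).$$
They are continuous in $(z,\xi)$ and $C^1$ in $\xi$, and $E_\pm(z,0)=1$.

**(b)** Put $P=(E_++E_-)/2$ and $Q=(E_+-E_-)/2$. For $|\alpha|=1$ and $\xi\ne0$, the function $P+\alpha Q$ solves the equation with coefficient $\alpha\nu$ and equals $e^{i\xi\Phi_\alpha}$. Here $\Phi_\alpha=z+O(1/z)$ is quasiconformal and
$$\bar\partial\Phi_\alpha=-\alpha(\bar\xi/\xi)\,\nu\,e^{-2i\operatorname{Re}(\xi\Phi_\alpha)}\,\overline{\partial\Phi_\alpha}.$$

**(c)** The functions $u_\pm=P\pm\bar Q$ satisfy $\partial_{\bar\xi}u_\pm=\mp i\tau(\xi)\bar u_\pm$, where $\bar\tau=(c_+-c_-)/2$ and $|\tau|\le C$.

The next estimate is essentially that of [10, 11]. We include a short proof of the form we need.

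**Lemma 2.2.** *For $|\xi|\ge1$ we have $\|\Phi_\alpha-z\|_\infty\le C\omega_a(1/|\xi|)$. Moreover $u_+=e^\Theta$, where $\Theta$ is continuous, $\Theta(z,0)=0$, and*
$$|\Theta(z,\xi)-i\xi z|\le C|\xi|\,\omega_a(1/|\xi|),\qquad|\xi|\ge1.\tag{5}$$

**Proof.** The inverse $\Psi=\Phi_\alpha^{-1}$ is the principal solution for
$$\mu(w)=m(w)e^{-2i\operatorname{Re}(\xi w)},\qquad m=\alpha(\bar\xi/\xi)\,\nu\circ\Psi.$$
By Lemma 2.1, $m$ has modulus $C\omega_a$. Fix a Schwartz function $\rho\ge0$ of integral one with spectrum in the open unit disc. Put $\rho_\xi=|\xi|^2\rho(|\xi|\,\cdot)$, and define $\mu'$ like $\mu$, with $m$ replaced by the convolution $\rho_\xi\star m$. Then $|\mu'|\le\kappa$ and, by concavity, $\|\mu-\mu'\|_1\le C\omega_a(1/|\xi|)$.

Let $h=(I-\mu S)^{-1}\mu$ and $h'=\sum_{n\ge0}(\mu'S)^n\mu'$. Since
$$h-h'=(I-\mu'S)^{-1}\big[(\mu-\mu')(1+Sh)\big],\qquad\|Sh\|_p\le C,$$
we get $\|h-h'\|_2\le C\omega_a(1/|\xi|)$.

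The exponential in $\mu'$ has frequency of length $2|\xi|$, so the spectrum of $\mu'$ lies in a half plane at distance $|\xi|$ from the origin. This half plane is closed under addition, and therefore it contains the spectrum of $h'$. Thus $\rho_\xi\star h'=0$ and $\|\rho_\xi\star h\|_2\le C\omega_a(1/|\xi|)$. Also, $\rho_\xi\star h$ is bounded in $L^1\cap L^p$. For fixed $2<r<p$, interpolation gives
$$\|\mathcal C(\rho_\xi\star h)\|_\infty\le C\big(\|\rho_\xi\star h\|_r+\|\rho_\xi\star h\|_{r'}\big)\le C\omega_a(1/|\xi|).$$
Finally, $\mathcal Ch=\Psi-w$ is uniformly Hölder continuous, so it differs from $\mathcal C(\rho_\xi\star h)$ by at most $C|\xi|^{-a}$. This proves the first claim.

By (b), $P+\alpha Q$ never vanishes, and $Q/P\to0$ as $z\to\infty$. Hence $|Q|<|P|$ everywhere. With the principal branch of the logarithm, put
$$\Theta=i\xi\Phi_1+\log(1+\bar Q/P)-\log(1+Q/P),\qquad\Theta(z,0)=0.$$
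The maps $\Phi_1$ form a normal family with $|\Phi_1-z|\le C$ and are determined by $E_+$, so $\Theta$ is continuous. If $\bar Q$ is replaced by $\alpha Q$, the same formula gives $i\xi\Phi_\alpha$, because both are logarithms of $P+\alpha Q$ that agree at infinity. At each point $\bar Q=\alpha Q$ for some $\alpha$, and (5) follows. $\square$

### 2.2. Comparison of two conductivities

Let $\sigma_1,\sigma_2$ be as in Theorem 1.4. An index $j=1,2$ on $\Lambda,G,\beta,\nu,E_\pm,c_\pm,u_\pm,\tau,\Theta$ refers to $\sigma_j$. We may assume that $\varepsilon$ is small and positive.

**Lemma 2.3.** *If $p>2$ is close enough to $2$, then*
$$|(\Lambda_1-\Lambda_2)[u,v]|\le C\varepsilon^a\|\nabla u\|_{L^p(\Omega_m)}\|\nabla v\|_{L^2(\Omega_m)}.$$

**Proof.** Let $\Lambda=\Lambda_1-\Lambda_2$, and let both norms be $1$. The form $\Lambda$ is bounded by $C\|\nabla\cdot\|_2\|\nabla\cdot\|_2$. It is also bounded by $C\|\nabla\cdot\|_p\|\nabla\cdot\|_{p'}$, by Meyers' $W^{1,p}$ estimate for the Dirichlet problem in Lipschitz domains [13].

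Lipschitz truncation at level $n$ gives $u=u_n+u'$ and $v=v_n+v'$, where $u_n,v_n$ are $Cn$-Lipschitz and
$$\|\nabla u'\|_2\le Cn^{1-p/2},\qquad\|\nabla v'\|_{p'}\le Cn^{1-2/p'},\qquad\|\nabla v_n\|_2\le C.$$
Using polarization for the last term, we get
$$|\Lambda[u,v]|\le|\Lambda[u,v']|+|\Lambda[u',v_n]|+|\Lambda[u_n,v_n]|\le Cn^{-a}+C\varepsilon n^2.$$
Take $n=\varepsilon^{-1/4}$. $\square$

Henkin and Santacesaria [15] and Hamilton, Lassas and Siltanen [14] observed that the scattering data of $\beta_\sigma$ can be found from $\Lambda_\sigma$ without finding $G_\sigma$. The next lemma is a quantitative form of this observation.

**Lemma 2.4.** *For all $\xi$,*
$$|\tau_1(\xi)-\tau_2(\xi)|+\|E_{1,+}\circ G_1\circ G_2^{-1}-E_{2,+}\|_{L^2(2B\setminus G_2(\Omega_m))}\le C\varepsilon^ae^{C|\xi|}.\tag{6}$$

**Proof.** Write $\varepsilon_*$ for any bound of the form $C\varepsilon^ae^{C|\xi|}$. Let $g_j=u_j+iv_j=E_{j,+}\circ G_j$. Then $\nabla v_j=*\sigma_j\nabla u_j$, and $\|\nabla g_1\|_{L^p(\Omega_m)}\le Ce^{C|\xi|}$ by (b).

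Let $\tilde u\in H^1_{loc}$ equal $u_1$ outside $\Omega_m$ and solve $\nabla\cdot\sigma_2\nabla\tilde u=0$ inside. By Lemma 2.3 and the Riesz representation theorem, there is a vector field $Y$, vanishing outside $\Omega_m$, with $\|Y\|_2\le\varepsilon_*$ and
$$\int_{\mathbb C}\sigma_2\nabla\tilde u\cdot\nabla v=(\Lambda_2-\Lambda_1)[u_1,v]=\int Y\cdot\nabla v,\qquad v\in C_0^\infty(\mathbb C).$$
Thus $\sigma_2\nabla\tilde u-Y$ is divergence free, and $*(\sigma_2\nabla\tilde u-Y)=\nabla\tilde v$ for some $\tilde v$. The exterior of $\Omega_m$ is connected, so we may take $\tilde v=v_1$ there.

Define $M$ by $(\tilde u+i\tilde v-g_2)\circ G_2^{-1}=e^{i\xi w}M(w)$. Then $M=O(1/w)$ and
$$\bar\partial M=\nu_2e^{-2i\operatorname{Re}(\xi w)}\big(\overline{\partial M}-i\bar\xi\,\bar M\big)+Z,$$
where $Z$ is supported in $B$ and $\|Z\|_2\le\varepsilon_*$. We write this as $\bar\partial M=\mu\partial M+AM+Z$, with $|\mu|\le\kappa1_B$ and $|A|\le|\xi|1_B$.

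The function $s=\mathcal C(I-\mu S)^{-1}A$ satisfies $\bar\partial s-\mu\partial s=A$, $|s|\le C|\xi|$ and $s=O(1/w)$. Hence $\tilde M=e^{-s}M$ solves $\bar\partial\tilde M-\mu\partial\tilde M=e^{-s}Z$ and vanishes at infinity, so that
$$\tilde M=\mathcal C(I-\mu S)^{-1}(e^{-s}Z).$$
It follows that $\|M\|_{L^2(2B)}$ and the coefficient of $1/w$ in $M$ are bounded by $\varepsilon_*$. The first fact bounds the second term in (6).

If $G_j=z+d_j/z+O(z^{-2})$, the coefficient in question is $c_{1,+}-c_{2,+}+i\xi(d_1-d_2)$. Since $iE_{j,-}$ solves the same equation as $E_{j,+}$, the same argument bounds $c_{1,-}-c_{2,-}+i\xi(d_1-d_2)$. Subtracting gives $|\tau_1-\tau_2|\le\varepsilon_*$. $\square$

**Proof of Theorem 1.4.** Let $N$ be a large constant, and put $R=c/\ell(\varepsilon)$. If $c=c(N)$ and then $\varepsilon$ are small enough, $R$ is large and the right side of (6) is at most $e^{-NR}$ for $|\xi|\le R$.

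*Step 1: the maps outside $\Omega_m$.* Let $1/R\le\operatorname{dist}(z,\Omega_m)\le C/R$ and $|\xi|=R$. The point $G_2(z)$ has distance at least $R^{-C}$ from $G_2(\Omega_m)$, and the difference in (6) is holomorphic outside the closure of that set. Hence
$$|E_{1,+}(G_1(z),\xi)-E_{2,+}(G_2(z),\xi)|\le R^Ce^{-NR}.$$
Both terms have absolute value at least $e^{-CR}$. For $N$ large, the logarithms of their absolute values therefore differ by at most $1$. Lemma 2.2 gives
$$|\operatorname{Im}\,\xi(G_1(z)-G_2(z))|\le1+CR\,\omega_a(1/R).$$
As $\arg\xi$ is arbitrary, $|G_1(z)-G_2(z)|\le C\omega_a(1/R)$. Every point of $\partial\Omega_m$ is within $C/R$ of such a point $z$. Hölder continuity and the maximum principle now give the first estimate of the theorem.

*Step 2: the solutions at $\xi=1$.* We use the degree argument of [4], in the quantitative manner of [6]. We claim that
$$\Theta_1(z,1)=\Theta_2(w,1)\quad\Longrightarrow\quad|z-w|\le C_0\,\omega_a(1/R)\tag{7}$$
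for a large constant $C_0$. Suppose not, and let $g(\xi)=\Theta_1(z,\xi)-\Theta_2(w,\xi)$, so that $g(0)=g(1)=0$. By (5), on $|\xi|=R$ we have $|g-i\xi(z-w)|\le R|z-w|/2$. Thus $|g|\ge1$ on this circle, and $g$ has winding number one there.

By (c), $\partial_{\bar\xi}\Theta_j=-i\tau_je^{-2i\operatorname{Im}\Theta_j}$. Hence for $|\xi|\le R$ we can write $\partial_{\bar\xi}g=Ag+Z$ with $|A|\le C$ and $|Z|\le e^{-NR}$. Extend $A$ and $Z$ by zero and put $s=\mathcal CA$. Then $|s|\le C_1R$, with $C_1$ independent of $N$. The function $H=e^{-s}g-\mathcal C(e^{-s}Z)$ is holomorphic in $|\xi|<R$. For $N\ge2C_1+1$ and $R$ large,
$$|H-e^{-s}g|\le2Re^{(C_1-N)R}<\frac{e^{-C_1R}}{8R}.\tag{8}$$
So $H$ has exactly one zero $\xi_0$, and $|H|\ge e^{-C_1R}/2$ on the circle. The minimum principle for $H/(\xi-\xi_0)$ gives
$$|H(\xi)|\ge|\xi-\xi_0|\,\frac{e^{-C_1R}}{4R}.$$
One of the points $0,1$ has distance at least $1/2$ from $\xi_0$, and at that point this contradicts (8). This proves (7).

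The continuous map $w\mapsto\Theta_2(w,1)=iw+O(1)$ is onto. Thus (7) and the Hölder continuity of $u_{2,+}(\cdot,1)$ give $|u_{1,+}-u_{2,+}|\le C\omega_a(1/R)$ on $2B$ at $\xi=1$. Replacing $\nu_j$ by $-\nu_j$ gives the same bound for $u_-$. Since $E_+=\operatorname{Re}u_++i\operatorname{Im}u_-$,
$$\sup_{2B}|E_{1,+}(\cdot,1)-E_{2,+}(\cdot,1)|\le t:=C\omega_a(\ell(\varepsilon)).\tag{9}$$

*Step 3: the isotropic conductivities.* Write $E_{j,+}(\cdot,1)=U_j+iV_j$ and
$$D_{ij}=\det(\nabla U_i,\nabla V_j)=\beta_j\nabla U_i\cdot\nabla U_j.$$
These functions are bounded in $L^{p/2}(2B)$. For $\chi\in C_0^\infty(2B)$, integration by parts and (9) give
$$\Big|\int\chi(D_{21}-D_{11})\Big|+\Big|\int\chi(D_{12}-D_{11})\Big|\le Ct\|\nabla\chi\|_\infty.$$
The function $b=1-\beta_2/\beta_1$ is supported in $B$, has modulus $C\omega_a$, and satisfies $bD_{21}=D_{21}-D_{12}$. If $b_r$ is its mollification, then
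$$\int b^2D_{11}=\int(b^2-b_r^2)D_{11}+\int b_r^2(D_{11}-D_{21})+\int b_r(b_r-b)D_{21}+\int b_r(D_{21}-D_{12}).$$
The right side is at most $C\omega_a(r)+Ct/r$, and we take $r=\sqrt t$. By (b), $E_{1,+}(\cdot,1)=e^{i\Phi}$ with $\Phi$ controlled, so $D_{11}\ge cJ_\Phi$ on $B$. Therefore $\|b^2\circ\Phi^{-1}\|_1\le C\omega_a(t)$, and (3) gives $\|b^2\|_1\le C\omega_a(t)$. The second estimate of the theorem follows. $\square$

## 3. Proof of main results

We first check that $k_\partial=0$ when the domains and the diffeomorphism $f_m$ are $C^1$. At each point of $\partial\Omega$, extend the tangential derivative of $f_m$ to a complex linear map. This defines a $C^1$ Whitney jet. Its Whitney extension is a diffeomorphism near $\partial\Omega$ whose Beltrami coefficient is continuous and vanishes on $\partial\Omega$. Extending it quasiconformally inside a smooth curve close to $\partial\Omega$ gives $k_\partial=0$.

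Assume now the frame condition. If $k_\partial<k$, we apply Strebel's frame mapping theorem [22] (see also [12]) to $f_m^{-1}$. It gives an extension $F$ of $f_m$ and a holomorphic $\phi$ with
$$\mu_{F^{-1}}=k\,\bar\phi/|\phi|,\qquad\int_{\Omega_m}|\phi|=1.\tag{10}$$
If $k=0$, then $f_m$ has a conformal extension $F$, and (10) holds with $\phi=1/|\Omega_m|$.

Let $\Gamma:\mathbb D\to\Omega_m$ be a Riemann map, extended quasiconformally to $\mathbb C$, and put $\phi_0=(\phi\circ\Gamma)(\Gamma')^2$. Let $d$ be the hyperbolic distance in $\mathbb D$, and set
$$\mathbb D_r=\{d(0,z)<r\},\qquad T(r)=\int_{\mathbb D\setminus\mathbb D_r}|\phi_0|,\qquad\mathcal K(s)=\frac{1+s}{1-s}.$$

### 3.1. A local length–area inequality

Away from the zeros of $\phi_0$ we use the natural coordinates $x+iy=\int\sqrt{\phi_0}\,dz$. The curves $y=\text{const}$ are the trajectories. Two classical facts hold for holomorphic quadratic differentials in the disc [23, §§14, 19, 24]:

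- A trajectory that does not run into a zero leaves every compact set in both directions.
- Any curve in $\mathbb D$ joining the end points of an arc of a trajectory has $\int|dx|$ at least equal to the length $\int|\phi_0|^{1/2}|dz|$ of that arc.

For a quasiconformal map $g$ with values in $\mathbb D$, write $g=X+iY$ in the natural coordinates at $z$ and at $g(z)$. Put
$$\mathcal D_g=\frac{X_x^2}{X_xY_y-X_yY_x}.$$
This is well defined almost everywhere. If $e$ is the unit direction of the trajectories, then $\mathcal D_g\le|\partial_eg|^2/J_g$.

The next lemma is the length–area argument of Reich and Strebel [21], with the boundary terms retained.

**Lemma 3.1.** *Let $A$ be a disc $\mathbb D_r$ or an annulus $\mathbb D_{r'}\setminus\overline{\mathbb D}_r$. Let $g$ be quasiconformal near $\bar A$, with $g(\bar A)\subset\mathbb D$ and $d(z,g(z))\le b$ on $\partial A$. Then*
$$\int_A|\phi_0|\le\Big(\int_A\mathcal D_g|\phi_0|\Big)^{1/2}\Big(\int_{g(A)}|\phi_0|\Big)^{1/2}+C_b\sum_s\big(T(s-b-1)-T(s+b+1)\big),$$
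*where $s$ runs over the hyperbolic radii of the boundary circles.*

**Proof.** For $z\in\partial A$, let $\lambda(z)$ be the $|\phi_0|^{1/2}$-length of the hyperbolic segment from $z$ to $g(z)$. Up to a null set, $A$ is foliated by arcs $I$ of trajectories with end points $z_I,z_I'\in\partial A$. The curve $g(I)$ together with two such segments joins $z_I$ to $z_I'$. So for almost every $I$,
$$\int_I|dx|\le\int_I|X_x|\,|dx|+\lambda(z_I)+\lambda(z_I').$$
We integrate against the transverse measure $|dy|$, which is at most $|\phi_0|^{1/2}|dz|$ on $\partial A$. This gives
$$\int_A|\phi_0|\le\int_A|X_x|\,|\phi_0|+\int_{\partial A}\lambda\,|\phi_0|^{1/2}|dz|.$$
The Cauchy–Schwarz inequality and a change of variables bound the first term as claimed.

Let $n(z)$ be the integral of $|\phi_0|$ over the hyperbolic disc with centre $z$ and radius $b+1$. By the mean value inequality, $(1-|w|^2)^2|\phi_0(w)|\le Cn(z)$ when $d(w,z)\le b$. Hence the second term is at most $C_b\int_{\partial A}n\,ds$, where $ds$ is hyperbolic length. A circle has length at most $C_b$ inside any hyperbolic disc of radius $b+1$, so Fubini's theorem finishes the proof. $\square$

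### 3.2. Decay of the quadratic differential

**Proposition 3.2.** *Under the frame condition, $T(r)\le Ce^{-ar}$, and $\phi\in L^q(\Omega_m)$ for some $q>1$.*

**Proof.** If $k=0$, then $T(r)=|\Gamma(\mathbb D\setminus\mathbb D_r)|/|\Omega_m|$ and the claim follows from (3).

Otherwise, choose an extension $\tilde F$ of $f_m$ with $|\mu_{\tilde F}|\le k'<k$ outside a compact set. The map
$$g=\Gamma^{-1}\circ\tilde F\circ F^{-1}\circ\Gamma$$
is a quasiconformal self-map of $\mathbb D$ equal to the identity on $\partial\mathbb D$. Such maps with a given bound on the dilatation form a compact family, invariant under conjugation by automorphisms of $\mathbb D$. Hence $d(z,g(z))\le b$ in $\mathbb D$ for some $b$.

We use the trajectories of $-\phi_0$. By (10), their direction $e$ is the direction of least stretching of $P=F^{-1}\circ\Gamma$, so $|\partial_eP|^2=J_P/\mathcal K(k)$. Consequently, outside some $\mathbb D_{r_0}$,
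$$\mathcal D_g\le\frac{|\partial_eg|^2}{J_g}\le\frac{\mathcal K(k')}{\mathcal K(k)}=:\vartheta^2<1.$$
Apply Lemma 3.1 for $-\phi_0$ to an annulus with $r\ge r_0$, and let $r'\to\infty$. The outer boundary term tends to zero because $\phi_0$ is integrable. With $T_\pm=T(r\pm(b+1))$ we obtain
$$T_+\le T(r)\le\vartheta\,T(r)^{1/2}T(r-b)^{1/2}+C(T_--T_+)\le\vartheta T_-+C(T_--T_+).$$
As in Widman's hole-filling method, this gives
$$T_+\le\frac{C+\vartheta}{C+1}\,T_-,$$
and iteration yields the exponential decay.

By the mean value inequality and Koebe's theorem,
$$|\phi(\Gamma(z))|\le\operatorname{dist}(\Gamma(z),\partial\Omega_m)^{-2}\le Ce^{Cd(0,z)}.$$
Thus $\int|\phi|^q\le C\sum_ne^{C(q-1)n}T(n)$, which is finite for $q$ close to $1$. $\square$

### 3.3. Stability of the Teichmüller map

For $t=0$, the first estimate below is a known consequence of the Reich–Strebel inequality, see [8]. For the linear and spiral stretches, Balogh, Böröczky and Mester [5] proved estimates of the second kind. We follow them in passing through $\bar\partial(G_2\circ G_1^{-1})$.

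**Proposition 3.3.** *Let $G_1,G_2$ be principal solutions whose coefficients $\mu_1,\mu_2$ vanish outside $\Omega_m$ and are bounded by $\kappa<1$. Let $\delta,t\in[0,1]$, and suppose that*
$$\mu_1=k\bar\phi/|\phi|\ \text{ in }\Omega_m,\qquad|\mu_2|\le k+\delta,\qquad|G_1-G_2|\le t\ \text{ on }\partial\Omega_m.$$
*Then*
$$\int_{\Omega_m}|\mu_1-\mu_2|^2|\phi|\le C(\delta+t^a),\qquad\int_{\Omega_m}|G_1-G_2|\,|\phi|\le C(\delta+t)^a.\tag{11}$$

**Proof.** We may assume that $\delta$ and $t$ are small and that $t>0$. Put $P_j=G_j\circ\Gamma$ and $g=P_1^{-1}\circ P_2$. The map $g$ is controlled, and $|g(z)-z|\le t_1:=Ct^a$ on $\partial\mathbb D$.

*Step 1: the displacement of $g$.* Let $s=1-|z|\ge C_0t_1$, with $C_0$ large. Choose $z',z''\in\partial\mathbb D$ with $|z-z'|=|z'-z''|=s$. Then $s/2\le|g(z')-g(z'')|\le2s$, and (2) gives
$$cs\le|g(z)-g(z')|\le Cs.$$
Since $z'$ is a nearest boundary point, (2) also gives $|g(z)-g(\zeta)|\ge cs$ for all $\zeta\in\partial\mathbb D$. For $C_0$ large, the straight line homotopy from $g|_{\partial\mathbb D}$ to the identity therefore stays at distance at least $cs/2$ from $g(z)$. By invariance of the winding number, $g(z)\in\mathbb D$ and $1-|g(z)|\ge cs/2$. As $|g(z)-z|\le Cs$, we conclude that $d(z,g(z))\le C$ on $\overline{\mathbb D}_r$, where $r=\log(1/t_1)-C$.

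*Step 2: the Beltrami coefficients.* Lemma 3.1 for $A=\mathbb D_r$ and Proposition 3.2 give
$$\int_{\mathbb D_r}\mathcal D_g|\phi_0|\ge1-Ct^a.\tag{12}$$
In natural coordinates, $P_1$ is the map $X+iY\mapsto\mathcal K(k)X+iY$ followed by a conformal map. Since $P_2=P_1\circ g$, on $\mathbb D_r$ we have
$$\mathcal K(k)\,\mathcal D_g\le\frac{|\partial_eP_2|^2}{J_{P_2}}=\frac{|1+m|^2}{1-|m|^2},\qquad m=\mu_{P_2}\frac{\phi_0}{|\phi_0|}.$$
Let $k_1=\min(k+\delta,\kappa)$, so that $|m|\le k_1$. As $\mathcal K'\ge2$,
$$\frac{|1+m|^2}{1-|m|^2}=\mathcal K(|m|)-\frac{2(|m|-\operatorname{Re}m)}{1-|m|^2}\le\mathcal K(k_1)-2(k_1-\operatorname{Re}m)\le\mathcal K(k_1)-|m-k_1|^2.$$
Integrating over $\mathbb D$ and using (12), we get
$$\int_{\mathbb D}|m-k_1|^2|\phi_0|\le\mathcal K(k_1)-\mathcal K(k)+Ct^a\le C(\delta+t^a).$$
Since $|m-k|=|\mu_2-\mu_1|\circ\Gamma$, this proves the first estimate in (11).

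*Step 3: the maps.* The weight $|\phi|$ may be very small, so we build it into the Cauchy transform. Let $V=G_1(\Omega_m)$, and let $\psi$ be the normalized terminal differential of the Teichmüller map $G_1$. It is holomorphic in $V$ and satisfies $|\psi\circ G_1|\,J_{G_1}=|\phi|$. For $W=G_2\circ G_1^{-1}$, Step 2 gives
$$\int_V|\mu_W|^2|\psi|\le Cs^4,\qquad s:=(\delta+t^a)^{1/4}\ge t.$$

Let $V_s=\{w\in V:\operatorname{dist}(w,\partial V)\le2s\}$. The set $G_1^{-1}(V_s)$ lies within $Cs^a$ of $\partial\Omega_m$, and $\phi\in L^q$. Hence $\int_{V_s}|\psi|\le Cs^a$.

Next, $|W(w)-w|\le Cs$ on $V_s$. To see this, take $w',w''\in\partial V$ with $|w-w'|\le|w''-w'|=2s$. Then apply (2), using that $W$ moves points of $\partial V$ by at most $t$.

Choose a cutoff $0\le\chi\le1$ that vanishes within distance $s$ of $\partial V$, equals $1$ on $V\setminus V_s$, and has $|\nabla\chi|\le C/s$. On its support $|\psi|\le s^{-2}$. The compactly supported function $Z=\chi\psi\,(W-w)$ satisfies
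$$\bar\partial Z=\chi\psi\,\mu_W\,\partial W+\psi\,(W-w)\,\bar\partial\chi.$$
Since $Z=\mathcal C\bar\partial Z$,
$$\|Z\|_1\le C\|\bar\partial Z\|_1\le\frac Cs\Big(\int_V|\mu_W|^2|\psi|\Big)^{1/2}\|\partial W\|_{L^2(V)}+C\int_{V_s}|\psi|\le Cs^a.$$
Adding the contribution of $V_s$ gives $\int_V|W-w|\,|\psi|\le Cs^a$. After a change of variables this is the second estimate in (11). $\square$

### 3.4. Proof of Theorem 1.3

Take $F$ and $\phi$ from (10). Then $\phi\in L^q$ by Proposition 3.2. The three identities in part 1 follow from (10) and the definition of the push forward.

For part 2, Lemma 2.1 shows that $\hat\gamma$ and $\sigma$ lie in a common class $\mathcal A(C,C\omega_a)$. Apply Theorem 1.4 to $\sigma_1=\hat\gamma$ and $\sigma_2=\sigma$. It gives the hypotheses of Proposition 3.3 with $t=C\omega_a(\ell(\varepsilon))$, and we may assume $t\le1$.

A conductivity in our class is a Lipschitz function of the pair $(\mu_\sigma,\eta_\sigma)$, and $\eta_{\sigma_j}=\beta_j\circ G_j$. Hence
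$$|\sigma-\hat\gamma|\le C\big(|\mu_2-\mu_1|+|(\beta_2-\beta_1)\circ G_2|+|\beta_1\circ G_2-\beta_1\circ G_1|\big).$$
We integrate against $w=|\phi|\in L^q$.

- The first term contributes $C(\delta+t)^a$, by (11).
- The second contributes $C\omega_a(t)$, by (3) and Theorem 1.4.
- The third contributes $C\omega_a(\delta+t)$, by (11) and by (4) applied to $\beta_1-1$.

This proves (1). Any two conductivities lie in a common class $\mathcal A(L,\omega)$, so the case $\varepsilon=\delta=0$ completes part 1.

For part 3, note that for every measurable $X\subset\Omega_m$ and $s>0$,
$$\|\sigma-\hat\gamma\|_{L^1(X)}\le C\Delta/s+C\,|\{x\in X:|\phi(x)|<s\}|.\tag{13}$$
If $X$ is compact, $\phi$ has finitely many zeros near $X$, so the last measure is at most $C_Xs^{a_X}$.

For $X=\Omega_m$, consider the subharmonic function $\log|\phi\circ\Gamma|$. It is bounded above by $C+Cd(0,z)$ and its circular means increase, so it is integrable in $\mathbb D$. Thus $|\{|\phi\circ\Gamma|<s\}|\le C\ell(s)$, and (3) gives $|\{|\phi|<s\}|\le C\ell(s)^a$. In both cases we take $s=\sqrt\Delta$ in (13). $\square$

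## 4. Finite measurement model

Divide $\partial\Omega_m$ into $N$ arcs of equal length. Let $\mathcal X_N$ be the $N$-dimensional space of continuous voltages that are affine in arc length on each arc. Define $\|\cdot\|_N$ like $\|\cdot\|_w$, using only $h\in\mathcal X_N$. A measurement is a symmetric bilinear form $\Lambda_{meas}$ on $\mathcal X_N$ with $\|\Lambda_{meas}-\Lambda_m\|_N\le\varepsilon$. It need not come from any conductivity.

By Lemma 2.1 we may enlarge $L$ and $\omega$ so that both $\gamma$ and $\hat\gamma$ belong to $\mathcal A(L,\omega)$. Consider the problem
$$\text{minimize }K(\sigma)\quad\text{subject to}\quad\sigma\in\mathcal A(L,\omega),\quad\|\Lambda_\sigma-\Lambda_{meas}\|_N\le\varepsilon.\tag{14}$$

**Proposition 4.1.** *Let $f_m$ satisfy the frame condition. Suppose that $\sigma$ satisfies the constraints in (14) and that $K(\sigma)$ is within $\delta\in[0,1]$ of the infimum. Then parts 2 and 3 of Theorem 1.3 hold with $\ell(\varepsilon)$ replaced by $\ell(\varepsilon+1/N)$.*

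**Proof.** Since $\hat\gamma$ satisfies the constraints, $K(\sigma)\le K(\hat\gamma)+\delta$. The interpolant $h_N\in\mathcal X_N$ of a 1-Lipschitz function $h$ is $C$-Lipschitz, and $\|h-h_N\|_\infty\le C/N$. Hence $\|h-h_N\|_{H^{1/2}}\le CN^{-1/2}$, and therefore
$$\|\Lambda_\sigma-\Lambda_m\|_w\le C(\varepsilon+N^{-1/2}).$$
Now apply Theorem 1.3, noting that $\ell(C(\varepsilon+N^{-1/2}))\le C\ell(\varepsilon+1/N)$. $\square$

## 5. An example with a corner

The frame condition is automatic for $C^1$ boundaries. We show that it cannot be omitted for Lipschitz boundaries, even when there is a single, almost flat corner. The construction is a variant of Strebel's chimney.

Let $\Omega_m$ be a smooth convex domain in the upper half plane that contains the half disc of radius $3$ centred at $0$. Fix $0<\theta<1$. Choose a smooth function $b$ with $b(s)=s$ for $s\le0$, with $\theta\le b'\le1$, and with $b'=\theta$ for $s\ge\log2$. Put
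$$H(re^{it})=e^{b(\log r)}e^{i\theta t},\qquad\Omega=H(\Omega_m),\qquad f_m=H^{-1}|_{\partial\Omega}.$$
Then $\partial\Omega$ is smooth except for one corner of angle $\theta\pi$, and $f_m$ is bi-Lipschitz and smooth in arc length.

**Proposition 5.1.** *For every isotropic $\gamma$ in $\Omega$, infinitely many conductivities minimize $K$ under the constraint $\Lambda_\sigma=\Lambda_m$.*

**Proof.** The dilatation of $H$ is $b'/\theta\le1/\theta$, and $H$ is conformal for $r>2$. We claim that no extension of $f_m$ has maximal dilatation below $1/\theta$.

The curves in $\Omega$ that join $H([\rho,1])$ to $H([-1,-\rho])$ include the circular arcs around the corner. Their conformal modulus is thus at least $\log(1/\rho)/(\theta\pi)$. For the corresponding curves in $\Omega_m$, the metric $1/(\pi|z|)$ on $\rho e^{-\pi}<|z|<e^\pi$ is admissible. Their conformal modulus is thus at most $(\log(1/\rho)+2\pi)/\pi$. Letting $\rho\to0$ proves the claim.

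By Theorem 1.4 with $\varepsilon=0$, or by [3], every conductivity with data $\Lambda_m$ is the push forward of $\gamma$ by a quasiconformal extension of $f_m$. Hence $\sigma_0=(H^{-1})_*\gamma$ is a minimizer, with $K(\sigma_0)=(1-\theta)/(1+\theta)>0$. It is isotropic for $|z|>2$.

Now push $\sigma_0$ forward by a diffeomorphism that is $C^1$-close to the identity and equals it outside a small disc in that region. This changes neither $K$ nor the data. Different diffeomorphisms give different conductivities, by uniqueness of principal solutions. $\square$

## 6. Discussion

Theorem 1.3 and Proposition 4.1 show that minimizing the anisotropy is a convergent regularization method for EIT with an imperfectly known boundary.

Two features of the estimate are unavoidable even when the boundary is known exactly. By Mandache's instability theorem [19], the logarithmic dependence on $\varepsilon$ cannot be replaced by a Hölder one. By [11], a common integral modulus of continuity is necessary for stability among uniformly elliptic isotropic conductivities in a disc that equal $1$ outside a fixed smaller disc.

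We have not optimized the exponents. We do not know whether the weight $|\phi|$ in (1) can be removed for smooth $f_m$ without the extra logarithm of part 3. This would follow if some negative power of $|\phi|$ were integrable. The complete electrode model and the convergence of particular algorithms for (14) are not treated here.
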